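\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[Theorem]{Definition}
\newtheorem{rmk}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\gP}{\mathfrak{P}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Kl}{Kl}

\title{Wild characters of local division algebras via stationary phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a central division algebra of degree $n$ over a non-Archimedean local field $F$ of residue characteristic $p$. For $n$ prime we compute the irreducible characters of $D^\times$ at all elements, including in the wild case $n=p$. We deduce the sharp inequality $|\Delta(\gamma)|^{1/2}|\chi(\gamma)|\leq n$, where $\Delta$ is the Weyl discriminant. In any degree the same results hold for very cuspidal representations at very cuspidal elements. Through the Jacquet-Langlands correspondence they apply to the discrete series of $\GL_n(F)$ on the elliptic set. A wild character value is a sum over the approximate automorphisms of a totally ramified field. We show that this sum collapses to at most $n$ terms, each a single value or a quadratic Gauss sum, whose size is read off from the Newton polygon of the ramification polynomial.
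\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a locally compact non-Archimedean field, of either characteristic, whose residue field has $q$ elements and characteristic $p$. Let $D/F$ be a central division algebra of dimension $n^2$. The Jacquet-Langlands correspondence \cite{JL,Rog,DKV,Bad} matches each irreducible representation $\rho$ of $D^\times$ with a discrete series representation of $\GL_n(F)$, whose character on the regular elliptic set is $(-1)^{n-1}\chi_\rho$. The correspondence does not say what this common function is. For the real quaternions the answer is Weyl's formula $\sin(k+1)\theta/\sin\theta$, and one would like a counterpart over $F$.

When $p\nmid n$ the problem was taken up by Corwin and Howe \cite{CH}. Character formulas in prime degree $n\neq p$ are due to Corwin, Moy and Sally \cite{CMS} and to Takahashi \cite{TakL}, and Adler and Spice \cite{AS} treat tame supercuspidal representations of general groups. Takahashi also computed the unramified series in prime degree for every $p$ \cite{TakU}. Much less is known for wildly ramified representations. For $n=2$ see \cite{GL,TakQ}. Kutzko \cite{Kut} gave character formulas for $\GL_n$ with $n$ prime in the form of finite sums, and Bushnell and Henniart \cite{BHJL} compare wild characters on two inner forms at suitable elements. The trouble in evaluating such sums is that the number of terms is unbounded, even after the usual method of stationary phase has been applied. As far as we know they have not been evaluated in general, or bounded sharply, for any $n=p>2$.

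In this paper we carry out the evaluation. Write $\Delta(\gamma)=\prod_{i\neq j}(1-\gamma_i/\gamma_j)$, where the $\gamma_i$ are the eigenvalues of $\gamma\in D^\times$. For $n$ prime we obtain a formula for $\chi_\rho(\gamma)$ for every $\rho$ and every $\gamma$, with no condition on $F$. It implies that for $\rho$ unitary
\begin{equation}\label{weyl}
|\Delta(\gamma)|_F^{1/2}\,|\chi_\rho(\gamma)|\leq n,
\end{equation}
and the constant $n$ is attained over every $F$ (Theorem~\ref{prime}). In arbitrary degree we prove the formula and Eq.~\ref{weyl} when $\rho$ is very cuspidal in the sense of Carayol \cite{Car} and $\gamma$ is a very cuspidal element, or is $1+Y$ with $Y$ very cuspidal and topologically nilpotent (Theorem~\ref{main}). For the role of bounds uniform in $\rho$ in the trace formula, see \cite{KST}.

Here is the shape of the answer in the wild case of degree $p$. Suppose $\rho$ has level $m$, and $\gamma$ has depth $b<m$ and generates a totally ramified field $L$ whose different has exponent $p-1+d$. Put $M=m-b$. If $(p-1)M>(p+1)d$, then $\chi_\rho(\gamma)$ is a sum of at most $p$ terms of absolute value $|\Delta(\gamma)|_F^{-1/2}$, as in Weyl's formula. Otherwise there is at most one term, and its order of magnitude no longer involves $d$. When in addition $p+1$ divides $M$ and $p$ is odd, this term is an exponential sum over the residue field with phase
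$$\lambda\xi^{p+1}+\lambda'\xi^2+\lambda''\xi .$$
It is therefore a trace of Frobenius on a part of the cohomology of one of the supersingular curves of van der Geer and van der Vlugt \cite{GV}.

The proof has two stages. In Section~\ref{reduction} ordinary stationary phase reduces $\chi_\rho(\gamma)$ to the sum of a function $\Phi$ over a group $N$ of elements which normalize $L^\times$ approximately. In the tame case this sum has one term. In the wild case its terms are indexed by the approximate roots $u$ of the ramification polynomial $R$ of $L/F$; this is explained in Section~\ref{approx}. The second stage, in Section~\ref{phase}, rests on the identity
\begin{equation}\label{introkey}
\frac{\Phi(gh)}{\Phi(g)\Phi(h)}=\psi_L\Bigl(A\bigl(uR(w)+wR(u)-R'(0)uw\bigr)\Bigr),
\end{equation}
valid in a suitable range near a stationary point. Here $u,w$ are the approximate roots attached to $g,h$, $A\in L^\times$ is a constant and $\psi_L$ is an additive character. The right side takes the place of the Hessian. It contains $p$th powers, and these supply the cancellation where the ordinary Hessian is too small to do so.

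Some of the tools are borrowed. The map $s$ of Section~\ref{corsec} is the tame corestriction of Bushnell and Kutzko \cite{BK}. Conjugation by approximate automorphisms, and its link with Herbrand functions, is central to the work of Bushnell and Henniart on the ramification of Carayol representations \cite{BHCar}. The additive equation in Eq.~\ref{radical} has the same form as one they found on the Galois side for epipelagic representations \cite{BHepi}. Our starting point was Weinstein's Fourier-analytic construction of the correspondence for $n=2$ \cite{Wei}, which singles out access to the characters as the obstacle for larger $n$.

We expect Eq.~\ref{weyl} to hold for all $\rho$ and $\gamma$ in composite degree as well, but we have not proved this. We also do not treat the non-elliptic elements of $\GL_n(F)$. The quadratic Gauss sums in our formulas are evaluated in absolute value only, and their signs are left as they stand.

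\section{Preparations: Very cuspidal elements and representations}

\subsection{Basic Notations}
Let $k$ be the residue field of $F$ and $\varpi_F$ a uniformizer. Fix a character $\psi$ of $F$ which is trivial on $\gp_F$ but not on $\OO_F$, and regard it also as a character of $k$. Assume $n\geq 2$, and let $n_p$ be the largest power of $p$ dividing $n$.

Put $G=D^\times$. Let $v\colon G\to\Z$ be the normalized valuation, $\gP$ the maximal ideal of $\OO_D$, and $k_D=\OO_D/\gP$. Put $U^i=1+\gP^i$ for $i\geq1$ and $\gr^iD=\gP^i/\gP^{i+1}$. The \emph{leading term} of $x\in G$ is its class in $\gr^{v(x)}D$. For a subfield $E\subset D$ we write $\gp_E^i=E\cap\gP^i$ and $U_E^i=E\cap U^i$, and we let $\gr^iE$ be the image of $\gp_E^i$ in $\gr^iD$. We write $[x,y]=xy-yx$.

Let $\psi_D$ be the composite of $\psi$ with the reduced trace. The annihilator of $\gP^i$ under the pairing $\psi_D(xy)$ is $\gP^{1-i}$. Representations are smooth and unitary, and compact groups have volume $1$.

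We will use the following standard fact. Let $\mathcal F$ be a function of absolute value $1$ on a finite abelian group $V$, such that $\mathcal F(x+y)/\mathcal F(x)\mathcal F(y)$ is a bicharacter with radical $V_0$. Then
\begin{equation}\label{gauss}
\Bigl|\sum_{x\in V}\mathcal F(x)\Bigr|^2=\begin{cases}\#V\cdot\#V_0,&\mathcal F=1\text{ on }V_0,\\ 0,&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Very cuspidal elements}

\begin{defn}
An element $y\in G$ is \emph{very cuspidal} if one of the following holds:
\begin{enumerate}
\item $v(y)$ is prime to $n$. We then call $y$ \emph{ramified}.
\item $n\mid v(y)$, and the residue of $\varpi_F^{-v(y)/n}y$ generates $k_D/k$. We then call $y$ \emph{unramified}.
\end{enumerate}
We call $y$ \emph{wild} if it is ramified and $p\mid n$, and \emph{tame} otherwise.
\end{defn}

These properties depend only on the leading term. If $y$ is very cuspidal and $\mu_0,\dots,\mu_{n-1}\in F$, then
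\begin{equation}\label{orth}
v\Bigl(\sum\mu_jy^j\Bigr)=\min_j v(\mu_jy^j).
\end{equation}
So $E=F[y]$ is a field of degree $n$, totally ramified in case (1) and unramified in case (2).

\begin{lemma}\label{graded}
Let $y$ be very cuspidal and $E=F[y]$. Let $\delta$ be the operator $x\mapsto yxy^{-1}-x$ on $\gr D$, and $W$ its image.
\begin{enumerate}
\item The kernel of $\delta$ is $\gr E$, and $W$ is the annihilator of $\gr E$ under $\psi_D$. If $[x,y]\in\gP^{j+v(y)}$, then $x\in E+\gP^j$.
\item If $y$ is tame, then $\gr E\cap W=0$. If $y$ is wild, then $\gr E\subset W$.
\item If $y'\in yU^t$ with $t\geq1$, then $Q(y')\in Q(y)U^t$ for every nonzero $Q\in F[X]$ of degree $<n$. In particular $\gp_{F[y']}^i+\gP^{i+t}=\gp_E^i+\gP^{i+t}$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $y$ is ramified, use a uniformizer of $E$ to identify $\gr^iD$ with $k_D$. Then $\delta=\sigma-1$ for a generator $\sigma$ of the Galois group of $k_D/k$. Its kernel is $k$ and its image is the kernel of the trace. If $y$ is unramified, $\delta$ is zero on $\gr^iD$ for $n\mid i$ and bijective otherwise. This gives (1) and (2); the last assertion of (1) follows by successive approximation. Claim (3) follows from Eq.~\ref{orth}.
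\end{proof}

The proof also shows that $W$ and $\delta^{-1}(\gr E)$ do not change if $y$ is replaced by another very cuspidal element with leading term in $\gr E$.

\subsection{The corestriction and the discriminant}\label{corsec}
For $Q=\sum\mu_jX^j\in F[X]$ and $x,z\in D$, let
$$\partial_xQ(z)=\sum_j\mu_j\sum_{i=0}^{j-1}x^izx^{j-1-i}$$
be the part of $Q(x+z)$ which is linear in $z$. Write $f_y$ for the minimal polynomial of $y$.

\begin{lemma}\label{cores}
Let $L\subset D$ be totally ramified of degree $n$, and let $y\in L$ be very cuspidal. Then $s_y=y^{1-n}\partial_yf_y$ is an $(L,L)$-bimodule map $D\to L$, and $s_y(\gP^i)=\gp_L^i$ for all $i$. Changing $y$ multiplies $s_y$ by an element of $U_L^1$. The reduced trace vanishes on the kernel of $s_y$.
\end{lemma}

\begin{proof}
The bimodule property is clear. Taking linear terms in the identity $[y+z,f_y(y+z)]=0$ shows that $\partial_yf_y(z)$ commutes with $y$, so it lies in $L$. The middle terms of $f_y(y)$ have valuation greater than $nv(y)$. Hence $s_y$ preserves the filtration and induces the trace $k_D\to k$ on $\gr^0D$, which gives $s_y(\gP^i)=\gp_L^i$.

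Let $\varpi$ be a uniformizer of $L$. The space $[\varpi,D]$ has codimension $n$ over $F$ and is killed by $s_y$, so it is the kernel. Thus the reduced trace vanishes on the kernel, and any two maps $s_y$ are proportional over $L$. They agree on $\gr^0D$, so the ratio lies in $U_L^1$.
\end{proof}

Put $d=v(s_y(1))=v(y^{1-n}f_y'(y))$. It is independent of $y$, and $n-1+d$ is the exponent of the different of $L/F$. It is infinite if $L/F$ is inseparable and zero if $p\nmid n$. For $L/F$ unramified put $d=0$.

\begin{defn}
An element $\gamma\in G$ is \emph{reduced of depth $0$} if $Y=\gamma$ is very cuspidal. It is \emph{reduced of depth $b>0$} if $Y=\gamma-1$ is very cuspidal of valuation $b$.
\end{defn}

Let $\gamma$ be reduced of depth $b$, and $L=F[\gamma]$. Up to sign, $\Delta(\gamma)$ is the norm of $\gamma^{1-n}f'_\gamma(\gamma)=\gamma^{1-n}f_Y'(Y)$. Therefore
\begin{equation}\label{disc}
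|\Delta(\gamma)|_F=q^{-b(n-1)-d}.
\end{equation}

\subsection{Very cuspidal representations}
An irreducible representation $\rho$ of $G$ is \emph{very cuspidal of level $m\geq1$} if it contains the character $\psi_\beta(1+z)=\psi_D(\beta z)$ of $U^m$, for a very cuspidal $\beta$ with $v(\beta)=-m$. Put $E=F[\beta]$ and
$$J=E^\times U^{\lceil m/2\rceil},\qquad J^1=U_E^1U^{\lceil m/2\rceil},\qquad H^1=U_E^1U^{\lfloor m/2\rfloor+1}.$$
The following is the simplest case of the classification of the representations of $D^\times$; see \cite{BF,Bro}, and \cite{Car} for $\GL_n$.

\begin{Theorem}\label{types}
After modifying $\beta$ without changing its leading term, we have $\rho=\Ind_J^G\Lambda$, where $\Lambda$ is irreducible on $J^1$ and $\Lambda|_{H^1}$ is a multiple of a character $\theta$ which agrees with $\psi_\beta$ on $U^{\lfloor m/2\rfloor+1}$. The pairing $\theta(xyx^{-1}y^{-1})$ on $J^1/H^1$ is nondegenerate. Conversely, every such $\Lambda$ induces an irreducible representation.
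\end{Theorem}

Let $\tau$ be the function on $G$ which equals $\tr\Lambda/\dim\Lambda$ on $J$ and vanishes elsewhere. On $U^1$ it is the extension of $\theta$ by zero, since $\Lambda|_{J^1}$ is a Heisenberg representation. The formula for an induced character reads
\begin{equation}\label{frob}
\chi_\rho(\gamma)=\dim\rho\int_{G/F^\times}\tau(g\gamma g^{-1})\,dg.
\end{equation}
Let $\nu(i)=\dim_k\gr^iD/\gr^iE$. For $\beta$ ramified this is $n-1$. For $\beta$ unramified it is $0$ if $n\mid i$ and $n$ otherwise. As $\nu(i)=\nu(m-i)$, we have
\begin{equation}\label{dim}
\dim\rho=[G:E^\times U^1]\;q^{\frac12\sum_{0<i<m}\nu(i)}.
\end{equation}
This equals $\frac{q^n-1}{q-1}q^{(m-1)(n-1)/2}$ in the ramified case and $nq^{m(n-1)/2}$ in the unramified case.

\section{Reduction to a sum over approximate automorphisms}\label{reduction}

Let $\rho$ be very cuspidal of level $m$, and let $\gamma$ be reduced of depth $b<m$. Put
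$$M=m-b,\qquad r=\lfloor M/2\rfloor+1,\qquad r'=\lceil M/2\rceil,$$
so that $r+r'=M+1$. For a conjugate $x$ of $\gamma$, let $Y_x$ be $x$ if $b=0$ and $x-1$ if $b>0$.

\subsection{The first averaging}
Let $\Omega$ be the set of conjugates $x$ of $\gamma$ with $Y_x\in E^\times U^{r'}$. Define
$$K=1+\gp_E^{b+1}+\gP^{b+r}\subset H^1,\qquad \Theta(x)=\int_{U^{r'}}\tau(hxh^{-1})\,dh.$$
For $x\in\Omega$, the element $x^{-1}Y_x$ lies in $E^\times U^{r'}$ and has valuation $b$. So for any conjugate $x'$ of $\gamma$,
\begin{equation}\label{Kcrit}
x'\in xK\iff Y_{x'}\in Y_xU_E^1U^r.
\end{equation}
If $M$ is odd, put $\kappa=1$. If $M$ is even, put $V=\gr^{r'}D$, $V'=V\cap\delta^{-1}(\gr E)$ and $\kappa=(\#V'/\#V)^{1/2}$.

\begin{prop}\label{first}
The function $\Theta$ has the following properties:
\begin{enumerate}
\item $\Theta(x)=0$ for conjugates $x$ of $\gamma$ outside $\Omega$.
\item For $x\in\Omega$, $|\Theta(x)|$ is $0$ or $\kappa$.
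\item If $x\in\Omega$ and $x'\in xK$ is conjugate to $\gamma$, then $\Theta(x')=\Theta(x)\theta(x^{-1}x')$.
\item Suppose $x,x'\in\Omega$, $Y_{x'}\in Y_xU^1$ and $\Theta(x)\Theta(x')\neq0$. Then $x'$ is conjugate under $U^{r'}$ to an element of $xK$.
\end{enumerate}
\end{prop}

\begin{proof}
First suppose $b=0$. Then $J=E^\times U^{r'}$, $K=H^1$ and $\Theta=\tau$, so (1) and (3) are clear. If $m$ is odd then $\Lambda$ is a character and $J^1=H^1$, so (2) and (4) are clear too.

Let $m$ be even. The operators $\Lambda(h)$, for $h$ in a set of representatives of $J^1/H^1=V/\gr^{r'}E$, form a basis for the endomorphisms of the space of $\Lambda$. Computing the trace of conjugation by $\Lambda(x)$ in this basis gives
$$|\tr\Lambda(x)|^2=\sum_{h\in V'/\gr^{r'}E}\theta(h^{-1}xhx^{-1}).$$
The summand is a character in $h$, and $(\dim\Lambda)^2=\#(V/\gr^{r'}E)$. This proves (2). In (4) we have $x'=xj$ with $j\in J^1$. Passing from $x$ to $x'$ multiplies the summand by $\theta(h^{-1}jhj^{-1})$, so $j$ is orthogonal to the fixed space of $x$ in the symplectic space $J^1/H^1$. Therefore $j\in x^{-1}hxh^{-1}H^1$ for some $h\in U^{r'}$, and $h^{-1}x'h\in xH^1$.

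Now suppose $b>0$. Then $b+r'>m/2$, so $\Omega\subset H^1$. For $h=1+y\in U^{r'}$ we have $x^{-1}hxh^{-1}=1+x^{-1}[y,Y_x]h^{-1}\in U^{b+r'}$. So $\Theta(x)=0$ unless $x\in H^1$, and in that case
\begin{equation}\label{star}
\Theta(x)=\theta(x)\int_{\gP^{r'}}\psi_D\bigl(y[Y_x,\beta]x^{-1}-\beta[y,Y_x]y\bigr)\,dy,
\end{equation}
the cubic terms being negligible since $3r'>M$. Translation of $y$ by $\gP^r$ does not affect the quadratic term. Hence the integral vanishes unless $[Y_x,\beta]\in\gP^{1-r}$. By Lemma~\ref{graded} this condition says that $Y_x\in E+\gP^{b+r'}$, that is, $x\in\Omega$. This proves (1). If $M$ is odd, then $\Theta=\theta$ on $\Omega$, and the other claims follow using Eq.~\ref{Kcrit}.

Let $M$ be even and $x\in\Omega$. The integrand is the function
$$\mathcal F_x(y)=\psi_D\bigl(y[Y_x,\beta]-\beta[y,Y_x]y\bigr)$$
on $V$. Its bicharacter is $\psi_D(-y'[\beta,[y,Y_x]])$, whose radical is $V'$. So (2) follows from Eq.~\ref{gauss}. If $x'\in\Omega$ and $Y_{x'}\in Y_xU^1$, write $Y_{x'}-Y_x\in\gp_E^{b+1}+Z$ with $Z\in\gP^{b+r'}$. Then
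$$\mathcal F_{x'}(y)=\mathcal F_x(y)\,\psi_D(Z[\beta,y]).$$
In (3) we may take $Z\in\gP^{b+r}$, and then $\mathcal F_{x'}=\mathcal F_x$. In (4) both functions are trivial on $V'$. So the class of $Z$ annihilates $\gr E\cap W$, and hence lies in $W+\gr E$. Conjugating $x'$ by $1+y\in U^{r'}$ adds $[y,Y_x]$ to this class, and in this way we can remove its component in $W$. Eq.~\ref{Kcrit} now applies.
\end{proof}

\subsection{The group $N$}
Divide $\Omega$ into \emph{branches} according to the leading term of $Y_x$, which lies in $\gr E$. If one of $\beta,Y$ is ramified and the other is not, there are no branches. If both are unramified, the possible leading terms are Galois conjugate, so there are at most $n$ branches. If both are ramified, two possible leading terms have the same $n$th power, so there are at most $\#\mu_n(k)\leq n/n_p$ branches.

We may replace $\tau$ by $\Theta$ in Eq.~\ref{frob}, and so $\chi_\rho(\gamma)$ is a sum of contributions from the branches. Consider a branch on which $\Theta$ is not identically zero. Replace $\gamma$ by an element of that branch with $\Theta(\gamma)\neq0$, and put $L=F[\gamma]$. By Lemma~\ref{graded}(3) we have $\gr L=\gr E$, $U_L^1U^r=U_E^1U^r$ and
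$$K=1+\gp_L^{b+1}+\gP^{b+r}.$$
The same lemma gives an element of $L\cap\beta U^{r'}$, which defines the same character of $U^{b+r}$ as $\beta$. From now on $\beta$ denotes this element. Thus
\begin{equation}\label{hyp}
\beta\in L,\qquad v(\beta)=-m,\qquad\theta(1+z)=\psi_D(\beta z)\quad(z\in\gP^{b+r}).
\end{equation}

\begin{defn}
The group of \emph{approximate automorphisms} $N$ is the normalizer of $L^\times U^r$ in $U^1$. We put $N_r=U_L^1U^r\subset N$.
\end{defn}

Let $y\in L$ be any very cuspidal element. By Lemma~\ref{graded}(3), an element $g\in U^1$ lies in $N$ if and only if $gyg^{-1}\in yU_L^1U^r$. By Eq.~\ref{Kcrit} this is equivalent to $\gamma^{-1}g\gamma g^{-1}\in K$. Note also that $N$ normalizes $K$. Define
$$\Phi(g)=\theta(\gamma^{-1}g\gamma g^{-1})\quad(g\in N),\qquad S=\sum_{g\in N/N_r}\Phi(g).$$
By Prop.~\ref{first}(3) we have $\Theta(g\gamma g^{-1})=\Theta(\gamma)\Phi(g)$. This shows that $\Phi$ is constant on cosets $gN_r$, so $S$ is well defined.

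\begin{prop}\label{branch}
The contribution of the branch to $\chi_\rho(\gamma)$ is
$$q^{b(n-1)/2}\cdot\frac{\Theta(\gamma)}{\kappa}\cdot\begin{cases}1,&\text{in the tame case,}\\ q^{(M+1)/2-r}\,S,&\text{in the wild case.}\end{cases}$$
\end{prop}

\begin{proof}
The stabilizer in $G$ of the leading term of $Y$ is $E^\times U^1$, and $\Theta$ is invariant under conjugation by $E^\times$. By Eq.~\ref{dim}, the contribution is
$$q^{\frac12\sum_{0<i<m}\nu(i)}\int_{U^1}\Theta(g\gamma g^{-1})\,dg.$$
By Prop.~\ref{first} the integrand is supported on $U^{r'}N$, and its value on $U^{r'}g$ is $\Theta(\gamma)\Phi(g)$ for $g\in N$. We have $[U^{r'}:U^{r'}\cap N]=\kappa^{-2}$. So the integral equals
$$q^{-\sum_{0<i<r}\nu(i)}\,\kappa^{-2}\,\Theta(\gamma)\,S.$$
Now $\nu(i)=\nu(M-i)$ and $\sum_{M\leq i<m}\nu(i)=b(n-1)$. For $M$ odd we obtain $q^{b(n-1)/2}\Theta(\gamma)S$. For $M$ even we obtain $q^{b(n-1)/2}\kappa^{-1}\Theta(\gamma)S$ multiplied by
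$$q^{-\nu(r')/2}\kappa^{-1}=\#(V'/\gr^{r'}E)^{-1/2}.$$
By Lemma~\ref{graded}(2), this factor is $1$ in the tame case and $q^{-1/2}$ in the wild case.

It remains to see that $N=N_r$ in the tame case. If not, $N$ contains an element $1+y$ with $v(y)<r$ whose leading term $\bar y$ is not in $\gr L$. Then $\delta(\bar y)$ is a nonzero element of $\gr L\cap W$, which is impossible.
\end{proof}

\section{Approximate automorphisms and the ramification polynomial}\label{approx}

In this section and the next we are in the wild case. Thus $p\mid n$, $L/F$ is totally ramified, and $m$ and $v(Y)$ are prime to $p$. Fix a uniformizer $\varpi$ of $L$, with minimal polynomial $f$, and put $s=s_\varpi$. By Lemma~\ref{cores} there is a character $\psi_L$ of $L$ with $\psi_D=\psi_L\circ s$. It is trivial on $\gp_L$ but not on $\OO_L$.

\subsection{The Newton polygon}
Define the ramification polynomial and its Newton function by
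$$R(T)=\varpi^{-n}f(\varpi+\varpi T)=\sum_{t=1}^nc_tT^t,\qquad\varphi(x)=\min_t\,(v(c_t)+tx)\quad(x>0).$$
For $L/F$ separable, $\varphi$ is $n$ times the Herbrand function $\varphi_{L/F}$. The $c_t$ are integral and $v(c_1)=d\geq1$, so
\begin{equation}\label{phibound}
x<\varphi(x)\leq d+x.
\end{equation}
Call $t$ \emph{active} at $x$ if it achieves the minimum. Let $e(x)$ and $e'(x)$ be the largest and smallest active exponents. These are the left and right slopes of the concave function $\varphi$.

\begin{lemma}\label{newton}
An active exponent $t$ is a power of $p$, and $t\leq n_p$. If $t>1$, then $p\mid v(c_t)$.
\end{lemma}

\begin{proof}
Write $f=\sum\mu_jX^j$, so that $c_t=\sum_{j\geq t}\binom jt\mu_j\varpi^{j-n}$. The $j$th summand is zero or has valuation congruent to $j$ modulo $n$. So $v(c_t)$ is the least valuation of a summand, attained at $j$, say. Let $t'$ be the largest power of $p$ dividing both $t$ and $j$. Then
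$$\operatorname{ord}_p\tbinom j{t'}=\operatorname{ord}_p(j/t')\leq\operatorname{ord}_p\tbinom jt,$$
whence $v(c_{t'})\leq v(c_t)$. If $t$ is active this forces $t=t'$. So $t$ is a power of $p$ dividing $j$, and $v(c_t)\equiv j\pmod p$. Finally $c_{n_p}$ is a unit, so no larger exponent is active.
\end{proof}

For an integer $i\geq1$, let $P_i\in k[T]$ be the reduction of $\varpi^{-\varphi(i)}R(\varpi^iT)$. By the lemma it is an additive polynomial, with at most $e(i)/e'(i)$ distinct roots.

\begin{defn}\label{critical}
The \emph{critical level} is the real number $a>0$ with $a+\varphi(a)=M$. We put $e=e(a)$, and
$$\alpha=\begin{cases}a+\frac12,&a\in\Z,\\ \lceil a\rceil,&a\notin\Z.\end{cases}$$
\end{defn}

By Eq.~\ref{phibound} we have $(M-d)/2\leq a<M/2$. Since $(M-d)/2\in\frac12\Z$ when $d$ is finite, it follows that
\begin{equation}\label{alphabound}
\tfrac{M+1}2-\alpha\leq\tfrac d2.
\end{equation}

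\subsection{Coordinates on $N$}
Call $u\in\gp_L$ a \emph{coordinate} of $g\in N$ if
$$g\varpi g^{-1}=x+\zeta,\qquad x=\varpi(1+u),\quad\zeta\in\gP^{r+1}.$$
Every $g\in N$ has a coordinate, unique modulo $\gp_L^r$. For $y\in L$, let $Q_y\in F[X]$ be the polynomial of degree $<n$ with $Q_y(\varpi)=y$.

\begin{prop}\label{coord}
Coordinates have the following properties:
\begin{enumerate}
\item They identify $N/N_r$ with the set of $u\in\gp_L/\gp_L^r$ for which $v(R(u))\geq r$.
\item Let $u$ be a coordinate of $g$, and let $y\in L^\times$. Then $gyg^{-1}=y(1+y_1+z_1)$, where $y_1=y^{-1}Q_y(x)-1\in L$ and $z_1\in\gP^r$ satisfy
$$y_1\in(v(y)+\gp_L)\,u,\qquad s(z_1)\in-(v(y)+\gp_L)\,R(u)+\gp_L^{2r}.$$
\end{enumerate}
\end{prop}

\begin{proof}
We begin with a remark. Let $x_0$ be any prime element of $D$ with $f(x_0)\in\gP^{n+t}$, $t\geq1$. By Eq.~\ref{orth}, each term of $(f-f_{x_0})(x_0)$ lies in $\gP^{n+t}$. Hence
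\begin{equation}\label{taylor}
f(x_0+\zeta)\equiv f(x_0)+x_0^{n-1}s_{x_0}(\zeta)\pmod{\gP^{n+2t}}\qquad(\zeta\in\gP^{t+1}).
\end{equation}

If $u$ is a coordinate of $g$, then $f(x+\zeta)=0$. So $f(x)\in\gP^{n+r}$, that is, $v(R(u))\geq r$. Conversely, suppose $v(R(u))\geq r$. By Lemma~\ref{cores} we can make the right side of Eq.~\ref{taylor} vanish, and iterating gives a root of $f$ in $x+\gP^{r+1}$. By the Skolem-Noether theorem this root is $g\varpi g^{-1}$ for some $g$. It has the same leading term as $\varpi$, so $g\in U^1L^\times$, and we may take $g\in N$. Finally, $g$ and $g'$ have a common coordinate exactly when $g^{-1}g'$ commutes with $\varpi$ modulo $\gP^{r+1}$. By Lemma~\ref{graded}(1) this means $g^{-1}g'\in N_r$. This proves (1).

For (2), Eq.~\ref{taylor} and Lemma~\ref{cores} give
$$s(\zeta)\in-\varpi R(u)U_L^1+\gp_L^{2r+1}.$$
We have $z_1=y^{-1}(Q_y(x+\zeta)-Q_y(x))$. As $s$ is a bimodule map, $s(z_1)\equiv y^{-1}Q_y'(x)s(\zeta)$ modulo $\gp_L^{2r}$. The dominant term of $Q_y(\varpi)$ has degree congruent to $v(y)$ modulo $n$, and so modulo $p$. Therefore $y^{-1}\varpi Q_y'(x)\in v(y)+\gp_L$. The same observation gives the assertion about $y_1$.
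\end{proof}

For $1\leq i\leq r$ let $N_i$ be the subgroup of elements with a coordinate in $\gp_L^i$. For $i<r$, the coordinate gives an injective homomorphism $N_i/N_{i+1}\to\gr^iL$. If $i\geq a$ is an integer, then $\varphi(i)\geq M-a>M/2$, so $\varphi(i)\geq r$. Thus
\begin{equation}\label{full}
\text{for integers $i\geq a$, every $u\in\gp_L^i$ is a coordinate of an element of $N$.}
\end{equation}

\begin{rmk}
The sum $S$ can be written entirely inside $L$. If $L/F$ is separable, Eq.~\ref{taylor} gives
$$\Phi(g)=\theta\bigl(\gamma^{-1}Q_\gamma(x)\bigr)\;\psi\Bigl(-\tr_{L/F}\frac{\beta\,Q_\gamma'(x)\,f(x)}{Q_\gamma(x)\,f_x'(x)}\Bigr),\qquad x=\varpi(1+u).$$
The number of terms in $S$ can be an arbitrarily large power of $q$.
\end{rmk}

\section{Stationary phase on $N$}\label{phase}

Say that $g\in N$ is \emph{$\ell$-stationary} if $\Phi$ is constant on $gN_\ell$. Every element is $r$-stationary. Say that $g$ is \emph{stationary} if it is $(\lfloor a\rfloor+1)$-stationary; note that $\lfloor a\rfloor+1\leq r$.

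In this section we use only that $\theta$ is a character of $K$ satisfying Eq.~\ref{hyp}. For $g_0\in N$ we have
$$\Phi(g_0h)/\Phi(g_0)=\theta\bigl(g_0\,\gamma^{-1}h\gamma h^{-1}\,g_0^{-1}\bigr).$$
The conjugate character on the right again satisfies Eq.~\ref{hyp}, with $\beta$ replaced by an element of $\beta U_L^1$. So in studying $\Phi$ near $g_0$ we may assume $g_0=1$. We refer to this as \emph{recentering}.

\subsection{The second difference of $\Phi$}
Put
$$\eps=v(Y)\,\gamma^{-1}Y\in L,\qquad A=-m\beta\eps.$$
Then $v(\eps)=b$ and $v(A)=-M$.

\begin{prop}\label{key}
Suppose $\Phi=1$ on $N_\ell$, where $a<\ell\leq r$. Let $1\leq i\leq j<r$ satisfy $i+j\geq\ell$ and $\varphi(i)+j\geq M$. Then for $g\in N_i$ and $h\in N_j$, with coordinates $u$ and $w$,
$$\frac{\Phi(gh)}{\Phi(g)\Phi(h)}=\psi_L\Bigl(A\bigl(uR(w)+wR(u)-c_1uw\bigr)\Bigr).$$
\end{prop}

\begin{proof}
The slopes of $\varphi$ are at least $1$, so $i+\varphi(j)\geq\varphi(i)+j\geq M$. Thus $uR(w)$, $wR(u)$ and $c_1uw$ all lie in $\gp_L^M$. After multiplication by $\beta\eps$ they are integral, so factors in $U_L^1$ may be discarded inside $\psi_L$. Error terms in $\beta\gP^{b+2r}\subset\gP$ may be discarded as well. We do both without comment.

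Apply Prop.~\ref{coord}(2) to $Y$. This gives $\gamma^{-1}h\gamma h^{-1}=1+y+z$, where $z\in\gP^{b+r}$ and
\begin{equation}\label{comm}
\begin{gathered}
y=y(w)=\gamma^{-1}\bigl(Q_Y(\varpi+\varpi w)-Y\bigr)\in\eps wU_L^1,\\
s(z)\in-\eps R(w)U_L^1+\gp_L^{b+2r}.
\end{gathered}
\end{equation}
With $\beta_0=\beta(1+y)^{-1}$, Eq.~\ref{hyp} gives
\begin{equation}\label{Phih}
\Phi(h)=\theta(1+y)\,\psi_D(\beta_0z).
\end{equation}

We first use the hypothesis on $\Phi$ to show that
\begin{equation}\label{thetaL}
\theta(1+y')=\psi_L(\beta c_1y')\qquad\text{for all }y'\in\gp_L^{b+i+j}.
\end{equation}
For $w',w''\in\gp_L$ we have $y(w')-y(w'')\in\eps(w'-w'')U_L^1$. So by successive approximation $y'=y(w')$ for some $w'\in\gp_L^{i+j}$. By Eq.~\ref{full}, $w'$ is a coordinate of some $h'\in N_\ell$. For $t\geq2$ we have $v(c_t)+t(i+j)>\varphi(i)+j\geq M$, so $R(w')\equiv c_1w'$ modulo $\gp_L^{M+1}$. Eqs.~\ref{comm} and~\ref{Phih} for $h'$ now read
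$$1=\Phi(h')=\theta(1+y')\,\psi_L(-\beta\eps c_1w'),$$
and Eq.~\ref{thetaL} follows.

We may assume $w\neq0$, since otherwise $h\in N_r$ and both sides equal $1$. Put $l=v(y)=b+v(w)$. By Prop.~\ref{coord}(2), $gyg^{-1}=y+y'+z'$ with $z'\in\gP^{b+r}$ and
$$y'\in(l+\gp_L)\,\eps uw,\qquad s(z')\in-(l+\gp_L)\,\eps wR(u)+\gp_L^{b+2r}.$$
Put $\beta_1=\beta(1+y+y')^{-1}$. Then
$$\frac{\Phi(gh)}{\Phi(g)}=\theta(1+y+y'+z'+gzg^{-1})=\theta(1+y+y')\,\psi_D(\beta_1z')\,\psi_D(g^{-1}\beta_1g\,z).$$
Dividing by Eq.~\ref{Phih} leaves three factors. By Eq.~\ref{thetaL} and the formula for $s(z')$, the first two are
$$\frac{\theta(1+y+y')}{\theta(1+y)}=\psi_L(l\beta\eps c_1uw),\qquad\psi_D(\beta_1z')=\psi_L(-l\beta\eps wR(u)).$$
For the third, the coordinates of $g^{-1}$ are congruent to $-u$ modulo $\gp_L^{i+1}$, and $v(\beta_1)=-m$. So Prop.~\ref{coord}(2) gives
$$g^{-1}\beta_1g-\beta_0\in m\beta u+\beta\gp_L^{i+1}+\beta\gP^r,$$
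and therefore
$$\psi_D\bigl((g^{-1}\beta_1g-\beta_0)z\bigr)=\psi_L(-m\beta\eps uR(w)).$$
The product of the three factors is
$$\psi_L\Bigl(-\beta\eps\bigl(m\,uR(w)+l\,w(R(u)-c_1u)\bigr)\Bigr).$$

It remains to replace $l$ by $m$. A term $wc_tu^t$ with $t\geq2$ has an effect only if its valuation is exactly $M$. In that case $t$ is active at $i$, and by Lemma~\ref{newton} both $t$ and $v(c_t)$ are divisible by $p$. Then $v(w)\equiv M$, and so $l\equiv b+M=m$ modulo $p$.
\end{proof}

\subsection{Evaluation of the sum}
Suppose for a moment that $a\in\Z$. There is an element $c\in k^\times$ such that $\psi_L(A\varpi^M\xi)=\exp\bigl(\frac{2\pi\sqrt{-1}}{p}\tr_{k/\mathbf F_p}(c\xi)\bigr)$ for $\xi\in k$. It is unchanged by recentering. Write $cP_a(T)=\sum\lambda_tT^t$, and let $\mathcal R\subset k$ be the group of solutions of
\begin{equation}\label{radical}
\lambda_1\xi+\sum_{t>1}\bigl(\lambda_t\xi^t+(\lambda_t\xi)^{1/t}\bigr)=0.
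\end{equation}
The $e$th power of the left side is a polynomial of degree $e^2$, so $\#\mathcal R\leq e^2$.

\begin{Theorem}\label{sum}
At most $n_p/e$ cosets $gN_{\lceil a\rceil}$ contain a stationary element. Let $\Sigma$ consist of one stationary element from each. Then
$$S=q^{r-\alpha}\sum_{g\in\Sigma}\Phi(g)\,\mathcal G_g.$$
Here $\mathcal G_g=1$ if $a\notin\Z$. If $a\in\Z$, then
$$\mathcal G_g=q^{-1/2}\sum_{h\in N_a/N_{a+1}}\Phi(gh)/\Phi(g)$$
is a normalized quadratic Gauss sum over $k$, and $|\mathcal G_g|^2$ is $0$ or $\#\mathcal R$. In particular $|\mathcal G_g|\leq e$, and $|\mathcal G_g|=1$ if $e=1$.
\end{Theorem}

\begin{proof}
We first show that only stationary elements contribute. Let $a<i<r$, and let $g$ be $(i+1)$-stationary. Recenter at $g$, and apply Prop.~\ref{key} with $\ell=i+1$ and $j=i$. Since $\varphi(i)+i>M$, the right side there is $1$. So $\Phi$ is a character of $N_i$ which is trivial on $N_{i+1}$. Thus the whole coset $gN_i$ is $(i+1)$-stationary, and either it is $i$-stationary or the sum of $\Phi$ over it is zero. By descending induction on $i$, we may restrict $S$ to stationary elements.

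Next we sum over a coset $gN_{\lceil a\rceil}$ with $g$ stationary. By Eq.~\ref{full}, $[N_i:N_r]=q^{r-i}$ for $a\leq i\leq r$. If $a\notin\Z$, then $\Phi$ is constant on the coset, and the sum is $q^{r-\alpha}\Phi(g)$. If $a\in\Z$, recenter at $g$ and apply Prop.~\ref{key} with $\ell=a+1$ and $i=j=a$. It shows that all of $N_a$ is stationary, and that $\Phi$ descends to a function on $N_a/N_{a+1}\cong k$ with bicharacter
$$(\xi,\eta)\mapsto\psi_L\Bigl(A\varpi^M\bigl(\xi P_a(\eta)+\eta P_a(\xi)-P_a'(0)\xi\eta\bigr)\Bigr).$$
The trace to $\mathbf F_p$ is invariant under $p$th powers, so the radical is $\mathcal R$. Eq.~\ref{gauss} gives the assertions about $\mathcal G_g$, and the sum over the coset is $q^{r-a-1}q^{1/2}\Phi(g)\mathcal G_g$.

Finally we count the cosets. Let $1\leq i<a$, and consider two stationary elements in one coset of $N_i$. After recentering they are $1$ and $g\in N_i$. Let $u$ be a coordinate of $g$. We claim that $v(R(u))>\varphi(i)$, which says that the residue of $\varpi^{-i}u$ is a root of $P_i$.

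If $\varphi(i)<r$, the claim follows from Prop.~\ref{coord}(1). Otherwise $j=M-\varphi(i)$ satisfies $a<j<r$, and we apply Prop.~\ref{key} with $\ell=\lfloor a\rfloor+1$. For $h\in N_j$ the left side is $1$, because $1$ and $g$ are stationary. For $t\geq2$ we have $v(c_t)+i+tj>\varphi(i)+j=M$, because $j>i$. So $u(R(w)-c_1w)$ lies in $\gp_L^{M+1}$, and we are left with $\psi_L(AwR(u))=1$. By Eq.~\ref{full} this holds for all $w\in\gp_L^j$, which proves the claim.

Each coset of $N_i$ therefore contains at most $e(i)/e'(i)$ cosets of $N_{i+1}$ with a stationary element. The slopes of $\varphi$ decrease and are at most $n_p$, so
$$\#\Sigma\leq\prod_{1\leq i<a}\frac{e(i)}{e'(i)}\leq\frac{n_p}{e}.\qedhere$$
\end{proof}

\section{Computation of the characters}

\subsection{Very cuspidal representations in any degree}
For $c\in k^\times$ let $\Kl(c)=\sum\psi(x_1+\dots+x_n)$, summed over $x_i\in k$ with $x_1\cdots x_n=c$. We need the following from \cite[\S7]{Del}:
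\begin{equation}\label{deligne}
\sum_{N_{k_D/k}x=c}\psi(\tr_{k_D/k}x)=(-1)^{n-1}\Kl(c),\qquad|\Kl(c)|\leq nq^{(n-1)/2}.
\end{equation}

Part (4) of the next theorem is the new one. The other parts are of the kind found in \cite{CH,CMS,TakU}, and are included so that the table is complete.

\begin{Theorem}\label{main}
Let $n\geq2$ and $F$ be arbitrary. Let $\rho$ be very cuspidal of level $m$, let $\gamma$ be reduced of depth $b$, and put $M=m-b$. If $M>0$, let $\Gamma$ consist of one element $x$ with $\Theta(x)\neq0$ from each branch which has one, and put $\omega_x=\Theta(x)/\kappa$, a number of absolute value $1$.
\begin{enumerate}
\item If $M<0$, then $\chi_\rho(\gamma)=\dim\rho$.
\item Suppose $M=0$. If $\beta$ is ramified, then
$$\chi_\rho(\gamma)=(-1)^{n-1}q^{(m-1)(n-1)/2}\Kl(c),$$
where $c$ is the norm of the residue of $\beta Y$. If $\beta$ is unramified and $\Pi$ is a prime element of $D$, then
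$$\chi_\rho(\gamma)=q^{m(n-1)/2}\sum_{j=0}^{n-1}\psi_D(\beta\,\Pi^jY\Pi^{-j}).$$
\item Suppose $M>0$. If exactly one of $\beta,Y$ is ramified, then $\chi_\rho(\gamma)=0$. If both are tame, then $\#\Gamma\leq n$ and
$$\chi_\rho(\gamma)=q^{b(n-1)/2}\sum_{x\in\Gamma}\omega_x.$$
\item Suppose $M>0$ and $\beta,Y$ are both wild. Let $\alpha$ and $e$ be attached to $F[\gamma]/F$ and $M$ by Definition~\ref{critical}. Then
$$\chi_\rho(\gamma)=q^{\frac{b(n-1)+M+1}2-\alpha}\sum_{x\in\Gamma}\ \sum_{g\in\Sigma_x}\omega_x\,\Phi_x(g)\,\mathcal G_{x,g},$$
where $\Sigma_x$, $\Phi_x$ and $\mathcal G_{x,g}$ are as in Theorem~\ref{sum}, with $x$ in the role of $\gamma$. The double sum has at most $n/e$ terms, each of absolute value at most $e$.
\end{enumerate}
In every case $|\Delta(\gamma)|_F^{1/2}|\chi_\rho(\gamma)|\leq n$.
\end{Theorem}

\begin{proof}
Claim (1) holds because $\rho$ is trivial on $U^{m+1}$. For (2), the restriction of $\rho$ to $U^m$ is a multiple of the sum of the conjugates of $\psi_\beta$. So $\chi_\rho(\gamma)/\dim\rho$ is the average of $\psi_D(\beta gYg^{-1})$ over $g$. In the ramified case, the residue of $\beta gYg^{-1}$ is equidistributed over the $(q^n-1)/(q-1)$ elements of norm $c$, by Hilbert's Theorem 90. In the unramified case, the leading term of $gYg^{-1}$ depends only on $v(g)$ modulo $n$. Now use Eqs.~\ref{dim} and~\ref{deligne}. Claims (3) and (4) combine the count of branches, Prop.~\ref{branch} and Theorem~\ref{sum}.

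For the inequality we use Eq.~\ref{disc}. In case (1) we have $b\geq m+1$, while $\dim\rho\leq nq^{(m+1)(n-1)/2}$. In case (2) it follows from Eq.~\ref{deligne}, and in case (3) it is immediate. In case (4),
$$|\Delta(\gamma)|_F^{1/2}|\chi_\rho(\gamma)|\leq n\,q^{\frac{M+1-d}{2}-\alpha},$$
and the exponent is at most $0$ by Eq.~\ref{alphabound}.
\end{proof}

\subsection{The case of degree $p$}
Let $n=p$. By Lemma~\ref{newton},
$$\varphi(x)=\min(d+x,\,px),\qquad a=\max\Bigl(\frac{M-d}2,\,\frac M{p+1}\Bigr).$$
We have $e=1$ if $(p-1)M>(p+1)d$, and $e=p$ otherwise. Substituting in Theorem~\ref{main}(4) gives:

\begin{Cor}\label{degp}
Let $n=p$, and assume the hypotheses of Theorem~\ref{main}(4).
\begin{enumerate}
\item If $(p-1)M>(p+1)d$, then $|\Delta(\gamma)|_F^{1/2}\chi_\rho(\gamma)$ is a sum of at most $p$ numbers of absolute value $1$.
\item If $(p-1)M\leq(p+1)d$ and $p+1\nmid M$, then $\chi_\rho(\gamma)=0$ or
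$$|\chi_\rho(\gamma)|=q^{\frac{b(p-1)+M+1}2-\lceil\frac M{p+1}\rceil}.$$
\item If $(p-1)M\leq(p+1)d$ and $p+1\mid M$, then
$$|\chi_\rho(\gamma)|\in\{0,1,\sqrt p,p\}\cdot q^{\frac{p-1}2\left(b+\frac M{p+1}\right)}.$$
\end{enumerate}
\end{Cor}

\begin{rmk}
In case (3) with $p$ odd, the function summed in $\mathcal G_g$ is determined by its bicharacter up to a character of $k$. It is therefore the additive character of $\lambda_p\xi^{p+1}+\frac12\lambda_1\xi^2+\lambda''\xi$ for some $\lambda''\in k$, as stated in the introduction. The coefficient $\lambda_1$ is nonzero exactly when $(p-1)M=(p+1)d$.
\end{rmk}

\subsection{Conclusion in prime degree}

\begin{Theorem}\label{prime}
Let $n$ be prime, and let $F$ be any non-Archimedean local field.
\begin{enumerate}
\item Up to a twist by a character, every irreducible representation of $D^\times$ is trivial on $U^1$ or very cuspidal. Every noncentral element is a scalar multiple of a reduced element. Thus Theorem~\ref{main}, together with the character table of $D^\times/U^1=k_D^\times\rtimes\Z$, gives the whole character table of $D^\times$.
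\item For every irreducible unitary representation $\rho$ and every $\gamma\in D^\times$,
$$|\Delta(\gamma)|_F^{1/2}\,|\chi_\rho(\gamma)|\leq n.$$
The same inequality holds for the character of every square-integrable representation of $\GL_n(F)$ at every regular elliptic element.
\item The constant $n$ is attained.
\end{enumerate}
\end{Theorem}

\begin{proof}
Since $n$ is prime, an element of $G$ is very cuspidal unless its leading term lies in $\gr F$. Twist $\rho$ so that it is trivial on $U^{m+1}$ with $m\geq0$ as small as possible. If $m\geq1$, then $\rho$ contains a character $\psi_\beta$ of $U^m$ with $v(\beta)=-m$. If $\beta$ could be taken in $F$, then $\psi_\beta$ would be the restriction of a character factoring through the reduced norm, and a twist would lower $m$. So $\rho$ is very cuspidal. Similarly, suppose $\gamma\notin F$ is not very cuspidal. Then $\gamma\in F^\times U^1$. Choose $z\in F^\times$ with $v(z\gamma-1)$ maximal; then $z\gamma$ is reduced. This proves (1).

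The left side of the inequality in (2) is unchanged by unitary twists of $\rho$ and by scaling $\gamma$, and it vanishes for central $\gamma$. For very cuspidal $\rho$ the inequality is part of Theorem~\ref{main}. If $\rho$ is trivial on $U^1$, then $\dim\rho\leq n$, since $G/U^1$ has an abelian subgroup of index $n$. As $|\Delta(\gamma)|_F\leq1$, the inequality holds in this case too. The statement for $\GL_n(F)$ follows from the character identity of the Jacquet-Langlands correspondence \cite{DKV,Rog,Bad}.

For (3), let $\gamma\in D$ be a root of unity of order $q^n-1$, and put $\beta=\varpi_F^{-2}\gamma$, so that $m=2n$. Then $J^1=H^1$ and $\kappa=1$. We may take $\Lambda$ to be a character of $J$ which is trivial on $\varpi_F$ and on $\gamma$. The $n$ Galois conjugates of $\gamma$ in $E$ lie in distinct branches, and $\Theta=1$ at each of them. By Theorem~\ref{main}(3) we get $\chi_\rho(\gamma)=n$, while $|\Delta(\gamma)|_F=1$.
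\end{proof}

\end{document}
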